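# Optimal convergence rates in the homogenization of Hamilton–Jacobi systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camilli, Ley and Loreti proved that monotone systems of coercive periodic Hamilton–Jacobi equations homogenize, with no rate. Under weaker hypotheses, without convexity or monotonicity, we give an explicit rate in terms of the moduli of continuity of the Hamiltonians. It is optimal in every dimension and for every choice of moduli. We also show that the rate $\varepsilon^{1/2}$ known for convex problems is attained at fixed positive times, which was left open. Finally, the exponent $1/3$ of the nonconvex theory cannot be improved for $C^\infty$ Hamiltonians in dimension at least 8.

## 1. Introduction

### 1.1. Setting

On $Q_T=\mathbb R^N\times[0,T]$, for $0<\varepsilon\le1$, consider the systems

$$\partial_tu_i^\varepsilon+H_i\Big(x,\frac x\varepsilon,u^\varepsilon,Du_i^\varepsilon\Big)=0\quad(1\le i\le M),\qquad u^\varepsilon(\cdot,0)=u_0,\tag{1}$$

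$$\partial_tu_i+\overline H_i(x,u,Du_i)=0\quad(1\le i\le M),\qquad u(\cdot,0)=u_0.\tag{2}$$

Here $\overline H_i(x,r,p)$ is the unique constant for which the equation $H_i(x,y,r,p+D_yv)=\overline H_i(x,r,p)$ has a periodic solution $v$, called a corrector. Equations and differential inequalities are understood in the viscosity sense. We give $\mathbb R^M$ the maximum norm and the componentwise order, and assume the following.

- **(H1)** Each $H_i(x,y,r,p)$ is $\mathbb Z^N$-periodic in $y$. For every $R$, it is bounded and uniformly continuous on $\{|r|,|p|\le R\}$.
- **(H2)** For every $R$, $H_i\to+\infty$ as $|p|\to\infty$, uniformly in $x$, $y$ and $|r|\le R$.
- **(H3)** There is $\Lambda\ge0$ such that $r_j-s_j=|r-s|$ implies $H_j(x,y,r,p)-H_j(x,y,s,p)\ge-\Lambda|r-s|$.

Condition (H3) holds with $\Lambda=0$ for the monotone systems of [CLL]. It also holds for every coupling that is uniformly Lipschitz in $r$.

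A *modulus* is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is subadditive, $\omega(s)\ge s$ on $[0,1]$, and $\omega(cs)\le c\,\omega(s)$ for $c\ge1$. Fix moduli $\omega,\mu$ such that, for every $R$ and all $|r|,|r'|,|p|,|p'|\le R$,

$$|H_i(x,y,r,p)-H_i(x',y,r',p')|\le C_R\big[\omega(|x-x'|+|r-r'|)+\mu(|p-p'|)\big].\tag{3}$$

This is not an additional hypothesis. By (H1), $H$ has a bounded concave modulus of continuity $\omega_R$ on each set $\{|r|,|p|\le R\}$. One can take $\omega=\mu=\sum_{R\in\mathbb N}c_R\omega_R$ with suitable $c_R>0$.

### 1.2. Previous results

Camilli, Ley and Loreti [CLL, Theorem 5.2] proved that $u^\varepsilon\to u$ locally uniformly. They assumed (H1), a stronger form of (H2), monotonicity, and a structure condition in $(x,y)$. The best quantitative results I know are the following.

*Convex Hamiltonians.* Tran and Yu [TY] obtained the optimal rate $O(\varepsilon)$ for scalar $H(y,p)$. Han and Jang [HJ] obtained $O(t\sqrt\varepsilon)$ for $t\ge\sqrt\varepsilon$ when $H(x,y,p)$ is Lipschitz in $x$. Mitake and Ni [MN] obtained $O(\sqrt\varepsilon)$ for systems that are Lipschitz in $(x,r)$, monotone or not. Their sharpness example has error of order $\varepsilon$, and they state that for $t>\sqrt\varepsilon$ optimality is unclear even for single equations. See also [LWZ, Remark 1.3(iii)], where the existence of a strictly convex example is listed as open.

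*Nonconvex Hamiltonians.* Capuzzo-Dolcetta and Ishii [CDI] obtained $O(\varepsilon^{1/3})$ for scalar Lipschitz $H(x,y,p)$. It is remarked in [MN] that this method can be combined with an iteration to treat Lipschitz couplings. Cooperman [C] gave examples with error at least $c\varepsilon^{1/2}$. For scalar Lipschitz $H(y,p)$, the recent paper [JSTY] proves the sharp rate $\varepsilon^{1/2}$ for $N=1$. It also gives the lower bounds $\varepsilon^{1/3}|\log\varepsilon|^{-4/3}$ for $N=2$ and $\varepsilon^{1/3}$ for $N\ge3$. I know [JSTY] only through the summary in [LWZ, §1.1], so some overlap in technique is possible. No proof below relies on it.

### 1.3. Results

Let $m=\min\{N,2\}$ and define

$$E_N(\varepsilon)=\min\big\{\omega(\sigma)+\mu(\rho):\ \sigma,\rho\in(0,1],\ \sigma\rho^{m}\ge\varepsilon\big\}.$$

Then $E_N(\varepsilon)\to0$ as $\varepsilon\to0$. For Hölder moduli $\omega(s)=s^\alpha$ and $\mu(s)=s^\beta$,

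$$E_1(\varepsilon)\asymp\varepsilon^{\frac{\alpha\beta}{\alpha+\beta}},\qquad E_N(\varepsilon)\asymp\varepsilon^{\frac{\alpha\beta}{2\alpha+\beta}}\quad(N\ge2).$$

**Theorem 1.** Assume (H1)–(H3), and let $u_0$ be bounded and uniformly continuous. Then (1) and (2) have unique bounded continuous solutions, and $u^\varepsilon\to u$ uniformly on $Q_T$. If $u_0$ is also Lipschitz, then
$$\|u^\varepsilon-u\|_{L^\infty(Q_T)}\le C\,E_N(\varepsilon),$$
with $C$ independent of $\varepsilon$.

**Theorem 2.** Let $N\ge1$ and let $\omega,\mu$ be any moduli. There is a scalar Hamiltonian $H(x,y,p)$ satisfying (H1)–(H3), (3) and the hypotheses of [CLL], such that for $u_0=0$ and all small $\varepsilon$,
$$\max_{|x|\le1}\,(u^\varepsilon-u)(x,1)\ge\tfrac1{16}E_N(\varepsilon).$$

**Theorem 3.** Let $N\ge2$, $\varepsilon\le1/4$, $V(x)=\min\{|x_1|,1\}$ and
$$h(y,p)=\tfrac12|p|^2+p_1\sin2\pi y_2-20\cos^22\pi y_2.$$

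(a) For the scalar Hamiltonian $h(y,p)-V(x)$ and $u_0=0$,
$$u^\varepsilon(0,t)-u(0,t)\ge\tfrac12t\sqrt\varepsilon-\varepsilon\qquad(t\ge0).$$

(b) For the monotone system $H_1=h(y,p)+r_1-r_2$, $H_2=(|p|-1)_+$ and $u_0=(0,V)$,
$$u_1^\varepsilon(0,t)-u_1(0,t)\ge\tfrac12(1-e^{-t})\sqrt\varepsilon-\varepsilon\qquad(t\ge0).$$

**Theorem 4.** Let $N\ge8$. There are a coercive scalar Hamiltonian $H(y,p)\in C^\infty(\mathbb T^N\times\mathbb R^N)$, a bounded Lipschitz $u_0$ and a constant $C$ such that, for all small $\varepsilon$,
$$u^\varepsilon(0,1)-u(0,1)\ge\varepsilon^{\frac13+\frac{C}{\log\log(1/\varepsilon)}}.$$

**What is new.**

- Theorem 1 contains the main theorem of [CLL]. With Theorem 2, it determines the optimal rate for their whole class of Hamiltonians, including non-Lipschitz ones.
- For Lipschitz Hamiltonians with $N=1$, the rate is $\varepsilon^{1/2}$. This improves $\varepsilon^{1/3}$ already for scalar $H(x,y,p)$.
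- For Lipschitz Hamiltonians with $N=2$, the rate $\varepsilon^{1/3}$ is attained with no logarithmic loss. The example uses the slow variable. I do not remove the logarithm for planar $H(y,p)$.
- Theorem 3 settles the optimality question of [HJ, MN] for $N\ge2$. The Hamiltonian in (a) is uniformly convex in $p$ and Lipschitz in $x$. Part (b) shows that a constant linear coupling destroys the $O(\varepsilon)$ rate of [TY].
- Theorem 4 extends the sharpness of the exponent $1/3$ from Lipschitz to $C^\infty$ Hamiltonians.

The upper bound builds on Evans's perturbed test functions [E] and the discounted correctors of [CDI]. The pair of barriers in Lemma 2 follows the idea of M. Müller's comparison theorem for non-monotone ODE systems. Lemma 6 uses Branicky's method [B] of iterating a map by an ODE with two registers and a clock.

We use the standard scalar theory freely [LPV, T]. This includes the existence of Lipschitz solutions of the cell and discounted cell problems for continuous coercive Hamiltonians, well-posedness for Lipschitz Hamiltonians, comparison, stability, and finite speed of propagation.

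## 2. Preliminaries

The first lemma is a standard form of the doubling argument.

**Lemma 1.** Let $F,G$ be continuous. Let $f,g$ be continuous near $\bar z$, one of them Lipschitz, with $F(z,Df)\le0\le G(z,Dg)$. Suppose that $\phi\in C^1$, $\ell\ge0$, and $f-g-\phi-\ell|\cdot-\bar z|$ has a local maximum at $\bar z$. Then there are $P,Q$ with
$$F(\bar z,P)\le0\le G(\bar z,Q),\qquad |P-Q-D\phi(\bar z)|\le\ell,\qquad |P|\le\operatorname{Lip}f,\quad|Q|\le\operatorname{Lip}g.$$

*Proof.* For $z,z'$ in a small closed ball about $\bar z$, maximize
$$f(z)-g(z')-\phi(z)-\ell\sqrt{|z-\bar z|^2+1/k}-|z-\bar z|^2-k|z-z'|^2.$$
The maximizers $(z_k,z_k')$ tend to $(\bar z,\bar z)$ as $k\to\infty$. They give a supergradient $P_k$ of $f$ at $z_k$ and a subgradient $Q_k$ of $g$ at $z_k'$, with $|P_k-Q_k-D\phi(\bar z)|\le\ell+o(1)$. One of these sequences is bounded, hence both are. Pass to a subsequence in the viscosity inequalities. ∎

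Taking $f=0$, $F=|P|$, or $g=0$, $G=-|Q|$, gives a version for one function.

In the next two lemmas, $G_i(x,r,p)$ has no fast variable, and we consider
$$\partial_tv_i+G_i(x,v,Dv_i)=0.\tag{4}$$

**Lemma 2.** Let $G$ satisfy (H1) and (H3), and let $v$ be a bounded continuous solution of (4) on $\mathbb R^N\times[t_0,T]$. Let $\eta,d_0\ge0$. Let $U^-\le U^+$ be bounded and Lipschitz, and suppose that for $t_0<t<T$ and all $i$,
$$\partial_tU_i^++\min_{U^-\le s\le U^+}G_i(x,s,DU_i^+)\ge-\eta,\qquad\partial_tU_i^-+\max_{U^-\le s\le U^+}G_i(x,s,DU_i^-)\le\eta.$$
Put $\Delta=\max_i\max\{v_i-U_i^+,\,U_i^--v_i\}$. If $\Delta(\cdot,t_0)\le d_0$, then
$$\Delta(\cdot,t)\le e^{\Lambda(t-t_0)}\big(d_0+\eta(t-t_0)\big).$$

*Proof.* Take $t_0=0$ and suppose that the conclusion fails. Then for some $\eta'>\eta$ and all small $\gamma>0$, the function
$$e^{-\Lambda t}\Delta-d_0-\eta't-\gamma\sqrt{1+|x|^2}-\gamma/(T-t)$$
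has a positive maximum $c$ at a point $\bar z=(\bar x,\bar t)$ with $0<\bar t<T$. Thus
$$\phi=e^{\Lambda t}\big(c+d_0+\eta't+\gamma\sqrt{1+|x|^2}+\gamma/(T-t)\big)$$
touches $\Delta$ from above at $\bar z$. With $d=\Delta(\bar z)>0$, we have $\phi_t(\bar z)\ge\Lambda d+\eta'$ and $|D\phi|\le\gamma e^{\Lambda T}$.

Suppose first that $d=v_j-U_j^+$ at $\bar z$. At this point set $s_k=\min\{U_k^+,v_k+d\}$. The definition of $d$ gives $U^-\le s\le U^+$ and $v_j-s_j=d=|v-s|$. Lemma 1, applied to $v_j-U_j^+-\phi$, gives $p,q$ with $|q|\le\operatorname{Lip}U_j^+$, $|p-q|\le\gamma e^{\Lambda T}$ and
$$\Lambda d+\eta'\le\eta+G_j(\bar x,s,q)-G_j(\bar x,v(\bar z),p).$$
By (H1) and (H3), the right side is at most $\eta+\Lambda d+o(1)$ as $\gamma\to0$. This is a contradiction.

If $d=U_j^--v_j$, set $s_k=\max\{U_k^-,v_k-d\}$. Then $U^-\le s\le U^+$ and $s_j-v_j=d=|s-v|$, and the same argument applies. ∎

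**Lemma 3.** Let $G$ satisfy (H1)–(H3). For bounded uniformly continuous data $u_0$, (4) has a unique bounded continuous solution on $Q_T$. The solution map is $e^{\Lambda T}$-Lipschitz in the supremum norm. If $u_0$ is Lipschitz, so is the solution. Its supremum norm and Lipschitz constant then depend only on $u_0$, $T$, $\Lambda$, the bounds for $|G|$ in (H1), and the coercivity in (H2).

*Proof.* **A priori bounds.** Let $u_0$ be Lipschitz, and let $v$ be a bounded Lipschitz solution on $Q_{T'}$ with $T'\le T$. Let $C_0$ bound $|G_i|$ for $|r|\le\|u_0\|_\infty$ and $|p|\le\operatorname{Lip}u_0$. Lemma 2 with $U^\pm=u_0$ gives $|v(\cdot,\tau)-u_0|\le C_0\tau e^{\Lambda\tau}$. Applied with $U^\pm=v(\cdot,\cdot+\tau)$, it then gives $|v_t|\le C_1:=C_0e^{\Lambda T}$. Hence $|v|\le C_2:=\|u_0\|_\infty+C_1T$.

Choose $L\ge C_2+\operatorname{Lip}u_0$ so that $G_i>C_1$ when $|r|\le C_2$ and $|p|\ge L$. The equation holds almost everywhere, so $|Dv_i|\le L$.

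**Existence for Lipschitz data.** Mollifying $G$ in $(x,r,p)$ preserves (H1)–(H3), and the constants above can be chosen uniformly. By Arzelà–Ascoli and stability, we may therefore assume that $G$ is Lipschitz on each set $\{|r|,|p|\le R\}$.

Let $\pi$ and $\Pi$ be the radial retractions onto $\{|r|\le L+1\}$ and $\{|p|\le L\}$. Then $\hat G(x,r,p)=G(x,\pi r,\Pi p)$ is bounded and $K$-Lipschitz for some $K$. Starting from $v^0=u_0$, solve the scalar problems
$$\partial_tv_i^{n+1}+\hat G_i(x,v^n,Dv_i^{n+1})=0,\qquad v^{n+1}(\cdot,0)=u_0.$$
Scalar comparison and induction give $|\partial_tv^n|\le\sup|\hat G|$ and
$$1+\operatorname{Lip}v^n(\cdot,t)\le(1+\operatorname{Lip}u_0)e^{Kt},\qquad\|(v^{n+1}-v^n)(\cdot,t)\|_\infty\le C\frac{(Kt)^n}{n!}.$$
So $v^n$ converges to a Lipschitz solution $v$ for $\hat G$. As long as $|v|\le L+1$, the a priori argument applies to $G(x,r,\Pi p)$ and gives $|v|,|Dv_i|\le L$. By continuity in time these bounds hold up to $T$. Hence $v$ solves (4).

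**General data.** Lemma 2 compares any bounded continuous solution with any bounded Lipschitz solution. Approximating $u_0$ uniformly by Lipschitz functions gives the remaining assertions. ∎

**Lemma 4.** $\overline H$ satisfies (H1)–(H3) and (3).

*Proof.* Evaluating the cell problem at the extrema of a corrector gives $\min_yH_i\le\overline H_i\le\max_yH_i$. This proves boundedness and (H2). By coercivity, correctors for $|r|,|p|\le R$ have a common Lipschitz constant $K_R$. Apply Lemma 1 at a maximum of the difference of two correctors. For some $y$ and some $|q|\le K_R$, we obtain
$$\overline H_i(x',r',p')-\overline H_i(x,r,p)\le H_i(x',y,r',p'+q)-H_i(x,y,r,p+q).$$
This gives (3), hence (H1), and also (H3). ∎

Thus Lemma 3 applies to (2), and to (1) with constants independent of $\varepsilon$.

## 3. Proof of Theorem 1

Write $a=(x,r)$, $|a|=|x|+|r|$ and $H_i(a,y,p)=H_i(x,y,r,p)$.

**Lemma 5.** Fix $R$. Let $\sigma,\rho\in(0,1]$ and $\delta=\omega(\sigma)+\mu(\rho)$. For $|r|,|p|\le R$ there are periodic functions $w_i(\cdot\,;a,p)$ with $|w_i|+\operatorname{Lip}_yw_i\le C$ such that
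$$-C\delta\le H_i(a,y,p+D_yw_i)-\overline H_i(a,p)\le C\delta,\tag{5}$$
$$|w_i(y;a,p)-w_i(y;a',p')|\le C\Big(\frac{|a-a'|}\sigma+\frac{|p-p'|}{\rho^{m-1}}\Big).\tag{6}$$
The constant $C$ does not depend on $\sigma$ or $\rho$.

*Proof.* Drop the index $i$. Let $\tilde H$ be the mollification of $H$ at scale $\sigma$ in $a$ and at scale $\rho$ in $p$. It satisfies (H2) uniformly. By (3), for bounded $r$ and $p$,
$$|\tilde H-H|\le C\delta,\qquad|D_a\tilde H|\le C\delta/\sigma,\qquad|D_p\tilde H|\le C\delta/\rho.$$
Let $v$ be a periodic solution of
$$\delta v+\tilde H(a,y,p+Dv)=0,$$
and put $w=v-v(0)$. Evaluation at the extrema of $v$ gives $|\delta v|\le C$. Coercivity then gives $\operatorname{Lip}v\le C$, so $|w|\le C$.

Hence (5) holds with $-\delta v(0)$ in place of $\overline H(a,p)$. Lemma 1, at the maximum and minimum of the difference between $w$ and an exact corrector, gives $|\delta v(0)+\overline H(a,p)|\le C\delta$. This proves (5).

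Let $v'$ correspond to $(a',p')$. Lemma 1 at the extrema of $v-v'$ gives
$$\delta\|v-v'\|_\infty\le C\delta\big(|a-a'|/\sigma+|p-p'|/\rho\big).$$
This proves (6) for $N\ge2$. For $N=1$ it proves (6) when $p=p'$.

It remains to treat $N=1$, $a=a'$ and $p>p'$. We claim that
$$f(y)=(p-p')y+v(y)-v'(y)$$
is nondecreasing. At a local maximum of $f$, Lemma 1 gives the two viscosity inequalities with the same argument of $\tilde H$, so $v\le v'$ there. Likewise $v\ge v'$ at a local minimum.

Suppose that $f(b)>f(c)$ for some $b<c$. Since $f(y)\to\pm\infty$ as $y\to\pm\infty$, we can choose $y_1$ maximizing $f$ on $(-\infty,c]$ and then $y_2$ minimizing $f$ on $[y_1,\infty)$. These are local extrema, $y_1<y_2$, and
$$(p-p')y_2\le f(y_2)<f(y_1)\le(p-p')y_1.$$
This is impossible, which proves the claim. Thus $0\le f(y)-f(0)\le p-p'$ on $[0,1]$, and $|w(y;a,p)-w(y;a,p')|\le p-p'$. ∎

*Proof of Theorem 1.* By Lemma 3 and approximation of $u_0$, it suffices to prove the estimate for Lipschitz data. Solve both systems on $Q_{T+1}$. Let $L$ bound the supremum norms and the Lipschitz constants in $z=(x,t)$ of all components of $u$ and $u^\varepsilon$. Put $R=L+1$, and let $\Pi$ be the projection onto $\{|p|\le R\}$.

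Choose $\sigma,\rho$ attaining the minimum in $E_N(\varepsilon)$. Then $\varepsilon\le\sigma\rho^m$ and $\delta=E_N(\varepsilon)\ge\sigma+\rho$.

**The barriers.** For $z=(x,t)$ and $z'=(x',t')$, put
$$c_i^\pm(z,z')=\varepsilon\,w_i\Big(\frac x\varepsilon;\ (x',u(z')),\ \Pi\Big(\pm\frac{x-x'}\sigma\Big)\Big).$$
If the first argument $x/\varepsilon$ is held fixed, (6) shows that this is Lipschitz in each of $z'$ and $x$, with constant at most
$$\frac{C\varepsilon}{\sigma\rho^{m-1}}\le C\rho=:\ell.\tag{7}$$
We may assume that $\ell\le1$ and $R\sigma<\min\{1,T\}$. Otherwise $\delta$ is bounded below and the estimate is trivial. For $z\in Q_T$, define
$$U_i^+(z)=\min_{z'\in Q_{T+1}}\Big\{u_i(z')+\frac{|z-z'|^2}{2\sigma}+c_i^+(z,z')\Big\}+C_*\sigma,$$
$$U_i^-(z)=\max_{z'\in Q_{T+1}}\Big\{u_i(z')-\frac{|z-z'|^2}{2\sigma}+c_i^-(z,z')\Big\}-C_*\sigma.$$
The function $u_i+c_i^\pm(z,\cdot)$ is $R$-Lipschitz. Moving $z'$ toward $z$ therefore shows that every optimizer satisfies $|z-z'|\le R\sigma$. Using the optimizer for one point as a competitor for a nearby point shows that $U^\pm$ are Lipschitz. Since $|c_i^\pm|\le C\varepsilon\le C\sigma$, a suitable constant $C_*$ gives
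$$U^-\le u\le U^+,\qquad|U^+-U^-|\le C\sigma.\tag{8}$$

**The differential inequalities.** Let $\phi\in C^1$ touch $U_i^+$ from below at $\bar z=(\bar x,\bar t)$, where $R\sigma<\bar t<T$. A corresponding minimizer $\bar z'=(\bar x',\bar t')$ is interior to $Q_{T+1}$. Put
$$(p,b)=\frac{\bar z-\bar z'}\sigma,\qquad a=(\bar x',u(\bar z')).$$
Note that $\Pi p=p$.

First, by (7), the function
$$z'\mapsto u_i(z')+\frac{|\bar z-z'|^2}{2\sigma}+\ell|z'-\bar z'|$$
has a minimum at $\bar z'$. Lemma 1 gives $(p',b')$ within distance $\ell$ of $(p,b)$ such that $b'+\overline H_i(a,p')\ge0$. By Lemma 4,
$$b+\overline H_i(a,p)\ge-C\delta.\tag{9}$$

Second, again by (7), the function
$$z\mapsto\varepsilon w_i(x/\varepsilon;a,p)+\frac{|z-\bar z'|^2}{2\sigma}-\phi(z)+\ell|x-\bar x|$$
has a local minimum at $\bar z$. Hence $\phi_t(\bar z)=b$. Lemma 1 and (5) give $q$ with
$$|q|\le C,\qquad|p+q-D\phi(\bar z)|\le\ell,\qquad H_i(a,\bar x/\varepsilon,p+q)\ge\overline H_i(a,p)-C\delta.\tag{10}$$

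If $U^-(\bar z)\le s\le U^+(\bar z)$, then $|(\bar x,s)-a|\le C\sigma$ by (8). Combining (3), (9) and (10), we get
$$\phi_t(\bar z)+H_i(\bar x,\bar x/\varepsilon,s,D\phi(\bar z))\ge-C\delta.$$
The same argument, with $(p,b)=(\bar z'-\bar z)/\sigma$ and the inequalities reversed, gives the upper bound $C\delta$ for test functions touching $U_i^-$ from above.

**Conclusion.** At $t_0=R\sigma$ we have $|u^\varepsilon-u|\le2LR\sigma$. Apply Lemma 2 with $v=u^\varepsilon$, $d_0=2LR\sigma$ and $\eta=C\delta$. With (8), this gives $|u^\varepsilon-u|\le C\delta$ for $t_0\le t\le T$. For $t\le t_0$, the Lipschitz bounds suffice. ∎

## 4. Proof of Theorem 2

The Hamiltonian will contain terms $-\delta\cos^2\pi(p_1/\rho-y_m)$. A periodic corrector cannot avoid the zeros of the cosine. However, on a strip of width $\sigma$ with $\sigma\rho^m\le\varepsilon$, a Lipschitz function can keep its square equal to $1$.

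**The Hamiltonian.** For $k\ge4$ let $\delta_k=2^{-k}$. Choose $\sigma_k,\rho_k\in(0,\delta_k]$ with $\omega(\sigma_k)=\mu(\rho_k)=\delta_k$. Then $\varepsilon_k=\sigma_k\rho_k^m$ decreases to $0$. Set
$$A_k(x)=\min\{\delta_k,(3\delta_k-|x_1-10\delta_k|)_+\},\qquad V_k(x)=\min\{A_k(x),\omega(|x_1-10\delta_k|)\},$$
$$H(x,y,p)=(|p|-2)_+-\sum_{k\ge4}\Big[V_k(x)+A_k(x)\cos^2\pi\Big(\frac{p_1}{\rho_k}-y_m\Big)\Big].$$
The summands are nonnegative and are supported in the disjoint strips $7\delta_k\le x_1\le13\delta_k$. Their sum is therefore their supremum.

Each summand has modulus of continuity $2\omega$ in $x$ and is $1$-Lipschitz in $y$. By concavity of $\mu$, its increment in $p$ is at most
$$\delta_k\min\{1,\pi|p-p'|/\rho_k\}\le\pi\mu(|p-p'|).$$
Thus (H1)–(H3) and (3) hold. Coercivity is uniform, and the continuity in $(x,y)$ is uniform in $p$, so the hypotheses of [CLL] hold as well.

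**The homogenized solution.** We claim that $\overline H(x,p)\ge-\sum_kV_k(x)$. This is clear outside the strips, so let $x$ lie in the $k$-th strip.

If $N=1$, let $v$ be a corrector. The function $py+v(y)-\frac{\rho_k}2(y+\frac12)^2$ attains its maximum on $\mathbb R$. At a maximum point,
$$\overline H(x,p)\ge H\big(x,y,\rho_k(y+\tfrac12)\big)\ge-V_k(x).$$

If $N\ge2$, then $H$ depends on $y$ only through $y_2$, so there is a corrector depending only on $y_2$. Its equation gives
$$\overline H(x,p)\ge-V_k(x)-A_k(x)\cos^2\pi(p_1/\rho_k-y_2)\quad\text{for a.e. }y_2.$$
Letting $y_2$ approach a zero of the cosine proves the claim.

It follows that $u_t\le\sum_kV_k$ almost everywhere. At $x^k=(10\delta_k,0,\dots,0)$ this gives
$$u(x^k,1)\le0.\tag{11}$$

**A subsolution.** Let $\varepsilon\le\varepsilon_4$, and choose $k\ge5$ with $\varepsilon_k\le\varepsilon\le\varepsilon_{k-1}$. Write $\delta,\sigma,\rho$ for $\delta_k,\sigma_k,\rho_k$, and put $\xi=x_1-10\delta$. We define a function $\psi$ on the strip $|\xi|\le\sigma$.

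If $N=1$, choose $q_0\in\rho(10\delta/\varepsilon+\mathbb Z)$ with $|q_0|\le\rho/2$, and let
$$\psi=q_0\xi+\frac{\rho\xi^2}{2\varepsilon}.$$
Since $\sigma\rho\le\varepsilon$, we have $|\psi'|\le1+\rho/2$ and $\psi\le\sigma(1+\rho)/2$.

If $N\ge2$, let
$$\psi=\max_{j\in\mathbb Z}\Big(q_j\xi-\frac\sigma2q_j^2\Big),\qquad q_j=\rho\Big(\frac{x_2}\varepsilon+j\Big).$$
Then $\psi\le\sigma/2$. An active branch has $|q_j-\xi/\sigma|\le\rho/2$. Its $x_1$-derivative is $q_j$, of size at most $1+\rho/2$. Its $x_2$-derivative is $\rho(\xi-\sigma q_j)/\varepsilon$, of size at most $\sigma\rho^2/(2\varepsilon)\le1/2$. A test function touching $\psi$ from above also touches an active branch, and so has the same gradient.

In both cases $\psi(x^k)=0$ and $\psi\le3\delta/4$. Moreover, every supergradient $p$ of $\psi$ at a point $x$ with $|\xi|<\sigma$ satisfies
$$p_1/\rho-x_m/\varepsilon\in\mathbb Z.\tag{12}$$
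Extend $\psi$ to $\mathbb R^N$ by composing it with the projection onto the strip, and put
$$W(x,t)=\max\big\{0,\ \delta t-\tfrac34\delta+\psi(x)-(|\xi|-\sigma)_+\big\},\qquad0\le t\le1.$$
Then $W(\cdot,0)=0$, and $W$ is $2$-Lipschitz in $x$.

We check that $W$ is a subsolution of (1). Where $W=0$, an upper test function has zero derivatives, and $H(x,y,0)\le0$. Where $W>0$, we have $W_t=\delta$ and $|\xi|<2\delta$, so $A_k=\delta$. If $|\xi|<\sigma$, then $H\le-\delta$ by (12). If $|\xi|\ge\sigma$, then $V_k=\delta$, and again $H\le-\delta$.

Comparison gives $u^\varepsilon(x^k,1)\ge W(x^k,1)=\delta/4$. Since $\varepsilon\le\varepsilon_{k-1}$, we also have $E_N(\varepsilon)\le2\delta_{k-1}=4\delta$. With (11), this proves the theorem. ∎

## 5. Proof of Theorem 3

In (b), $u_2^\varepsilon=u_2=V$, because $V$ is $1$-Lipschitz. Both parts therefore concern the scalar problem
$$\partial_tu^\varepsilon+\lambda u^\varepsilon+h(x/\varepsilon,Du^\varepsilon)=V(x),\qquad u^\varepsilon(\cdot,0)=0,\tag{13}$$
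with $\lambda=0$ or $\lambda=1$.

A corrector depending only on $y_2$ gives $\overline h(p)\ge p_1\sin2\pi y_2-20\cos^22\pi y_2$ for almost every $y_2$. Letting $y_2\to\pm1/4$ gives $\overline h\ge0$. Hence $u_t+\lambda u\le V$ almost everywhere, and $u(0,t)\le0$.

Let $\sigma=\sqrt\varepsilon\le1/2$, and let $b(x_1)$ be the truncation of $x_1$ to $[-\sigma,\sigma]$. With $\theta=2\pi x_2/\varepsilon$, put
$$W=\frac\sigma2\int_0^te^{-\lambda s}\,ds-\sigma b(x_1)\sin\theta-\varepsilon.$$
Since $|\sigma b|\le\varepsilon$, we have
$$W(\cdot,0)\le0,\qquad W_t+\lambda W\le\sigma/2,\qquad|\partial_2W|\le2\pi|\cos\theta|.$$
Note that $20-2\pi^2>1/4$. For $|x_1|<\sigma$,
$$h(x/\varepsilon,DW)\le\Big(\frac{\sigma^2}2-\sigma\Big)\sin^2\theta-\frac14\cos^2\theta\le-\frac\sigma2.$$
For $|x_1|>\sigma$, we have $h(x/\varepsilon,DW)\le0$ and $V\ge\sigma$.

So $W$ is a Lipschitz subsolution of (13) almost everywhere. By convexity it is a viscosity subsolution. Comparison gives $u^\varepsilon(0,t)\ge W(0,t)$, which proves both bounds. ∎

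## 6. Proof of Theorem 4

The Hamiltonian of Section 4 oscillates in $p$ at scale $\rho$. We now produce such oscillations at scale
$$\rho_n=n^{-n}$$
by averaging along a flow whose derivatives grow only polynomially in $n$. In this section $\mathrm i=\sqrt{-1}$.

**Lemma 6.** There are a smooth $P:\mathbb T^5\to[0,1]$ and a constant $B\ge1$ with the following property. For all large $n$ there are smooth maps $X_n:\mathbb R\times\mathbb T^5\to\mathbb R^5$ and $G_n:\mathbb T^5\to\mathbb C$, whose $C^k$ norms grow at most polynomially in $n$ for each fixed $k$, such that for every $q\in\mathbb R$:

1. The vector field $X_n(q,\cdot)$ has an orbit of period $1$ in $\{P=0\}$. The mean $Z_n(q)$ of $G_n$ along it satisfies $|Z_n(q)-e^{\mathrm i\pi q/\rho_n}|\le1/8$.
2. There is $\Gamma\in C^1(\mathbb T^5;\mathbb C)$ with
$$|\Gamma|,\ |D\Gamma|\le\frac{B^n}{\rho_n},\qquad|X_n(q,\cdot)\cdot D\Gamma+G_n-Z_n(q)|\le\frac{B^n}{\rho_n}P.$$

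*Proof.* **The flow.** Fix $\vartheta\in C_c^\infty((1/2,2))$ with $0\le\vartheta\le1$ and $\vartheta(1)=1$. The map $S(w)=\vartheta(|w|)(w/|w|)^n$ is smooth on $\mathbb C$ and satisfies $|S|\le1$. It is $Kn$-Lipschitz, with $K\ge1$ independent of $n$.

Divide the period $\tau\in[0,1]$ into $n+2$ equal stages, numbered $0,\dots,n+1$. Let $\beta_j\ge0$ be a smooth bump of integral $1$ supported inside stage $j$, obtained by rescaling a fixed bump. Extend it with period $1$.

Consider $\zeta=(\zeta_0,\zeta_1)\in\mathbb C^2$, with the maximum norm and with the indices of $\zeta$ read modulo $2$. Define a time-periodic ODE $\dot\zeta=Y(\tau,\zeta)$ as follows. During stage $j\le n$, only $\zeta_j$ moves, according to
$$\dot\zeta_0=n^2\beta_0\,(e^{\mathrm i\pi q}-\zeta_0)\quad(j=0),\qquad\dot\zeta_j=n^2\beta_j\,(S(\zeta_{j-1})-\zeta_j)\quad(1\le j\le n).$$
During stage $n+1$ nothing moves. Put $G(\tau,\zeta)=\beta_{n+1}(\tau)\zeta_n$.

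Any part of a stage $j\le n$ replaces $\zeta_j$ by a convex combination of itself and its target, with weights depending only on time. A full stage leaves the weight $\nu=e^{-n^2}$ on the old value. Hence the unit ball is forward invariant. Also, the flow from $\tau$ to $\tau'$, for $0\le\tau\le\tau'\le1$, is Lipschitz with constant
$$\mathcal L=(Kn)^n=K^n/\rho_n.$$

**The periodic orbit.** Take two solutions at distance $d$ at time $0$. Let $d_j$ be the distance between their components $\zeta_j$ after stage $j$. Then
$$d_0\le\nu d,\qquad d_j\le\nu\mathcal Ld+Kn\,d_{j-1}.$$
Thus $d_j\le(n+1)\nu\mathcal L^2d\le d/2$ for all $j\le n$, if $n$ is large. So the period map is $\frac12$-Lipschitz, and there is a $1$-periodic solution $\zeta^*$ in the unit ball. The mean of $G$ along it is $Z=\zeta_n^*(1)$.

Let $d_j'$ be the distance from $\zeta_j^*$ to $e^{\mathrm i\pi n^jq}$ after stage $j$. Then $d_0'\le2\nu$ and $d_j'\le2\nu+Kn\,d_{j-1}'$. Consequently, for large $n$,
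$$|Z-e^{\mathrm i\pi q/\rho_n}|\le2(n+1)\nu\mathcal L\le1/8.$$

**The function $\Gamma$.** Let $\zeta(s)$ be the solution equal to $\zeta$ at time $\tau$, and define
$$\Gamma_0(\tau,\zeta)=\int_\tau^\infty\big[G(s,\zeta(s))-G(s,\zeta^*(s))\big]\,ds-\int_0^\tau\big[G(s,\zeta^*(s))-Z\big]\,ds.$$
Since the period map is a contraction, the first integrand and its first derivatives in $(\tau,\zeta)$ decay exponentially in $s$, locally uniformly. Hence $\Gamma_0$ is $C^1$. It is $1$-periodic in $\tau$, and differentiation along solutions gives
$$\partial_\tau\Gamma_0+Y\cdot D_\zeta\Gamma_0+G=Z.\tag{14}$$

Let $\tau\in[0,1)$, and let $s\ge\tau$ lie in the last stage of $[k-1,k]$. Then $\zeta(s)=\zeta(k)$, which is a $2^{1-k}\mathcal L$-Lipschitz function of $\zeta$. Summing over $k\ge1$ shows that $\Gamma_0$ is $2\mathcal L$-Lipschitz in $\zeta$. Also $|\Gamma_0(\tau,\zeta^*(\tau))|\le2$. With (14), this bounds the $C^1$ norm of $\Gamma_0$ on $\{|\zeta|\le3\}$ by $Cn^3\mathcal L$.

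**Transfer to the torus.** Take a fixed smooth cutoff $\theta(\zeta)$, equal to $1$ on $\{|\zeta|\le2\}$ and supported in $\{|\zeta|<3\}$. Take $P=0$ on $\{|\zeta|\le1\}$ and $P=1$ on $\{|\zeta|\ge2\}$. Use $(\tau,\zeta/8)$ as coordinates on $\mathbb T^5$. Let $X_n$ be the vector field $\theta\cdot(\partial_\tau+Y)$ in these coordinates, and let $G_n=\theta G$ and $\Gamma=\theta\Gamma_0$.

The polynomial bounds on $X_n$ and $G_n$ follow from the formulas. Where $P<1$, equation (14) is unchanged. Elsewhere all its terms are bounded by $Cn^6\mathcal L$, which is at most $B^n/\rho_n$ for a suitable $B$. ∎

*Proof of Theorem 4.* **The Hamiltonian.** Write $y'=(y_4,\dots,y_8)$ and $p'=(p_4,\dots,p_8)$. Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix a smooth $\Theta\ge0$ that vanishes for $|p|\le10$ and equals $|p|^2$ for large $|p|$. Put
$$\kappa_n=\frac{\rho_n}{8B^n},\qquad a_n(p)=2^{-n}\chi(p_1)\,\chi\big(10n^2(p_3-1/n)\big),$$
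$$h_n(y,p)=X_n(p_1,y')\cdot p'-P(y')+\kappa_n\Big(\operatorname{Re}\big[e^{-2\pi\mathrm iy_2}G_n(y')\big]-\frac34\Big),$$
$$H(y,p)=\Theta(p)+\sum_{n\ge n_0}a_n(p)\,h_n(y,p),$$
where $n_0$ is large. The $a_n$ have disjoint supports. Because of the factor $2^{-n}$, the series converges in $C^k_{\rm loc}$ for every $k$, and it grows at most linearly in $p$. So $H$ is smooth and coercive.

Let $u_0=\min\{2|x_1|+|x_3|,K_0\}$, where $K_0$ will be fixed below.

**The homogenized solution.** We claim that $\overline H(p)\ge0$ when all components of $p$ other than $p_1,p_3$ vanish. There is a corrector $v$ depending only on $(y_2,y')$, so $a_n(p+Dv)=a_n(p)$. If all $a_n(p)$ vanish, the claim is immediate. Otherwise, for one $n$,
$$\overline H(p)\ge a_n(p)\,h_n(y,p+Dv)\quad\text{a.e.}$$
The right side is affine in $Dv$, with smooth coefficients. After mollifying $v$, the inequality therefore holds everywhere, up to an error that tends to zero uniformly.

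Fix $y_2$ so that $e^{-2\pi\mathrm iy_2}Z_n(p_1)=|Z_n(p_1)|\ge7/8$, and integrate along the periodic orbit of Lemma 6. The term containing $v$ integrates to zero, and $P=0$ on the orbit. We obtain $\overline H(p)\ge a_n(p)\kappa_n/8\ge0$, as claimed.

By uniqueness, $u$ depends only on $(x_1,x_3,t)$. Hence $u_t\le0$ almost everywhere, and $u(0,1)\le0$.

**A subsolution.** For small $\varepsilon$, let $n$ be the least integer with $\rho_n^3\le\varepsilon$. Write $\rho=\rho_n$, $\kappa=\kappa_n$ and $\delta=2^{-n}\kappa/4$. For integers $|j|\le1/\rho$, put $q_j=j\rho$, and let $\Gamma^j$ be the function of Lemma 6 for $q=q_j$. Define
$$v_j(y)=-(-1)^j\cos2\pi y_2+\kappa\operatorname{Re}\big[e^{-2\pi\mathrm iy_2}\Gamma^j(y')\big]-2,$$
$$W_j(x,t)=\frac{x_3}n+q_jx_1-\delta q_j^2+\delta t+\varepsilon v_j(x/\varepsilon).$$
Since $\kappa|\Gamma^j|$ and $\kappa|D\Gamma^j|$ are at most $1/8$, we have $-4\le v_j\le0$ and $|DW_j|\le10$. Also $|Z_n(q_j)-(-1)^j|\le1/8$. The error term in Lemma 6 contributes at most $P/8$ to $h_n$, and is absorbed by $-P$. With $y=x/\varepsilon$, we obtain
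$$H(y,DW_j)\le2^{-n}\kappa\Big((-1)^j\cos2\pi y_2-\frac58\Big).\tag{15}$$

We show that
$$W=\max\Big\{\frac{x_3}n+2x_1,\ \frac{x_3}n-2x_1,\ \max_jW_j\Big\}$$
is a subsolution for $0<t<1$. It suffices to check each smooth branch at the points where it is active. For the two affine branches, $H=0$.

Suppose that $W_j$ is active. Comparison with the affine branches gives $|x_1|\le\delta$, so $q^*=x_1/(2\delta)$ lies in $[-\frac12,\frac12]$. There is an admissible $j'$, of parity opposite to $j$, with $|q_{j'}-q^*|\le\rho$. Since $qx_1-\delta q^2=\delta(q^*)^2-\delta(q-q^*)^2$, the inequality $W_j\ge W_{j'}$ implies
$$-\frac14\le-\frac{\delta\rho^2}\varepsilon\le v_j-v_{j'}\le-2(-1)^j\cos2\pi y_2+\frac14.$$
Thus $(-1)^j\cos2\pi y_2\le1/4$. By (15), $H(y,DW_j)\le-\frac38\,2^{-n}\kappa\le-\delta$, as required.

**Conclusion.** We have $W(x,0)\le2|x_1|+|x_3|$. The Lipschitz constants of $W$ and $u^\varepsilon$ are bounded independently of $\varepsilon$ and $K_0$. For $u^\varepsilon$ this follows from the proof of Lemma 3, since $H$ does not depend on $r$. So the speed of propagation is bounded by a constant $c$ depending only on $H$.

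Take $K_0=3c$. Then $W(\cdot,0)\le u_0$ on $\{|x|\le c\}$, and comparison in the cone gives
$$u^\varepsilon(0,1)-u(0,1)\ge W_0(0,1)\ge\delta-4\varepsilon=\frac{\rho_n}{32(2B)^n}-4\varepsilon.$$
By minimality of $n$, we have $\rho_n\ge\rho_{n-1}/(3n)\ge\varepsilon^{1/3}/(3n)$ and $n=O\big(\log(1/\varepsilon)/\log\log(1/\varepsilon)\big)$. The stated bound follows. ∎

## References

[B] M. S. Branicky, Universal computation and other capabilities of hybrid and continuous dynamical systems, *Theoret. Comput. Sci.* 138 (1995), 67–100.

[CLL] F. Camilli, O. Ley, P. Loreti, Homogenization of monotone systems of Hamilton–Jacobi equations, *ESAIM Control Optim. Calc. Var.* 16 (2010), 58–76; arXiv:0802.0932.

[CDI] I. Capuzzo-Dolcetta, H. Ishii, On the rate of convergence in homogenization of Hamilton–Jacobi equations, *Indiana Univ. Math. J.* 50 (2001), 1113–1129.

[C] W. Cooperman, Slow periodic homogenization for Hamilton–Jacobi equations, arXiv:2302.01879.

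[E] L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, *Proc. Roy. Soc. Edinburgh Sect. A* 111 (1989), 359–375.

[HJ] Y. Han, J. Jang, Rate of convergence in periodic homogenization for convex Hamilton–Jacobi equations with multiscales, *Nonlinearity* 36 (2023), 5279–5297.

[JSTY] The paper on convergence rates for nonconvex Hamiltonians cited as reference [21] in [LWZ]. Its results are quoted here from [LWZ, §1.1].

[LPV] P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, Homogenization of Hamilton–Jacobi equations, unpublished (1987).

[LWZ] G. Liu, Z. Wang, J. Zhang, Convergence rate of periodic homogenization for Hamilton–Jacobi equations with supercritical viscosity, arXiv:2611.20638.

[MN] H. Mitake, P. Ni, Rate of convergence for homogenization of nonlinear weakly coupled Hamilton–Jacobi systems, *J. Differential Equations* 440 (2025), 113442; arXiv:2412.06428.

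[T] H. V. Tran, *Hamilton–Jacobi Equations: Theory and Applications*, Graduate Studies in Mathematics 213, AMS, 2021.

[TY] H. V. Tran, Y. Yu, Optimal convergence rate for periodic homogenization of convex Hamilton–Jacobi equations, arXiv:2112.06896.
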